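\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\CC{{\cal C}}
\newcommand\p{\partial}
\newcommand\1{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\square$\medskip}
\newenvironment{ex}{\trivlist\item[\hskip\labelsep{\bf Example.}]}{\endtrivlist}

\begin{document}

\title{{\bf The 1-jet of an almost complex structure\\
along a pseudoholomorphic curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kruglikov's normal form
$J=J_0+\frac12J_0N_J(r,\cdot)$ for the 1-jet of an almost complex structure
along a pseudoholomorphic curve in a 4-manifold. The integrable structure
$J_0$ is constructed explicitly from the Taylor expansion of $J$, on a
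neighborhood of the whole curve. No assumption on the Nijenhuis tensor or on
the normal bundle is needed.
\end{abstract}

\section*{Introduction}

Let $(M^4,J)$ be a smooth almost complex manifold and $\CC\subset M$ a
{\it pseudoholomorphic curve\/} (PH-curve), that is, an embedded surface with
$J$-invariant tangent planes. The Nijenhuis tensor $N_J$ along $\CC$ prevents
$J$ from agreeing there to first order with a complex structure. Motivated by
Arnold's theory of neighborhoods of elliptic curves, Kruglikov found the exact
form of this discrepancy (\cite{K2}, \S2.5, Theorem~13): if the planes
${\rm Im}\,N_J$ are transversal to $\CC$, then
$$
J=J_0+\tfrac12J_0N_J(r,\cdot)
$$
up to terms of second order along $\CC$. Here $J_0$ is a complex structure
near $\CC$, and $r$ is the radial vector field of a family of transversal
disks.

The argument in \cite{K2} starts from a foliation by transversal PH-disks,
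which rests on the existence theory of \cite{NW} or \cite{G}. It then adapts a
calculation made for linear bundles and applies the formal theory of
\cite{K1}. Finally it replaces a structure integrable to first order by a true
complex structure near all of $\CC$; no construction is given for this step.
The later paper \cite{K3} treats PH-submanifolds of any dimension by means of
minimal connections, two structures on the normal bundle and an equivalence
theorem for jets.

Our proof uses none of these tools. The linear part of $J$ in the normal
direction has four coefficients. One is the Nijenhuis tensor, one defines by
itself an exactly integrable structure, and the other two come from the flow
of a vector field. Beyond elementary differential geometry we need only the
Newlander--Nirenberg theorem \cite{NN}, which \cite{K2} also uses: {\it a
smooth almost complex structure is complex if its $(0,1)$-vector fields are
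closed under the bracket.}

Several ingredients are borrowed. Describing a structure by the graph of its
$(0,1)$-bundle is standard in deformation theory \cite{Ko}. Our separation of
the linear and antilinear coefficients is the familiar splitting of the
linearized Cauchy--Riemann operator (\cite{MS}, \cite{IS}).
Lemma~\ref{l:flow} is a global form of a known quadratic substitution; the
closest version is Rosay's (\cite{R}, Part~IV), for a disk along which $N_J$
vanishes. What makes them suffice along an arbitrary curve is the exact
integrability in Lemma~\ref{l:int}.

Section~1 contains the whole proof of the normal form. In section~2 we read
off from it the exact formula for linear bundles and a criterion for
equivalence of 1-jets. The latter corrects Theorem~11 of \cite{K2}.

\section{Normal form along a pseudoholomorphic curve}

\subsection{Coefficients of a 1-jet}

The curve $\CC$ need not be compact, and we shrink its neighborhood whenever
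necessary. Let $\mu$ be the ideal of functions vanishing on $\CC$. We write
$\equiv$ for equality modulo $\mu^2$, i.e.\ for equality of 1-jets along
$\CC$. Tensors are extended $\C$-linearly to $TM\otimes\C$. From the definition
$$
N_J(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]
$$
we get, for fields of type $(0,1)$, i.e.\ with $JX=-iX$ and $JY=-iY$,
\begin{equation}\label{e:N}
N_J(X,Y)=-4[X,Y]^{1,0},\qquad N_J(\bar X,Y)=0.
\end{equation}

Fix any $J$-invariant complement $V$ to $T\CC$ in $TM|_\CC$, for example the
orthogonal complement in a $J$-invariant metric. It is a complex line bundle.
By the tubular neighborhood theorem we identify a neighborhood of $\CC$ with a
neighborhood of the zero section of $V$, by a map whose differential along
$\CC$ is the identity of $T\CC\oplus V$. The fibers need not be
pseudoholomorphic. Let $r$ be their radial vector field. It vanishes on $\CC$,
and its derivative there is the projection onto $V$ along $T\CC$. So
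$N_J(r,\cdot)$ modulo $\mu^2$ depends only on $V$ and on the values of $N_J$
on $\CC$.

Choose any $\C$-linear connection in $V$. Let $w$ be a local holomorphic
coordinate on $\CC$, and let $z$ be the fiber coordinate given by a smooth
local frame of $V$. Put $Z=\p_z$ and let $W$ be the horizontal lift of $\p_w$.
Then
$$
r=zZ+\bar z\bar Z,\qquad W=\p_w+pz\,\p_z+q\bar z\,\p_{\bar z},
$$
where $p,q$ are smooth functions on the base. Thus $W$ and $\bar W$ are
tangent to $\CC$, and
\begin{equation}\label{e:br}
[\bar Z,Z]=0,\qquad [\bar Z,W]=q\bar Z,\qquad [\bar Z,\bar W]=\bar p\bar Z.
\end{equation}
In another such chart $z'=gz$, $Z'=Z/g$ and $W'=hW$, where $g,h$ are nowhere
zero functions on the base. In particular the bundle $E=\langle Z,W\rangle$ is
globally defined. Along $\CC$ it is the $(1,0)$-bundle of $J$.

Hence near $\CC$ the $(0,1)$-bundle of $J$ is the graph of a bundle map
$\sigma:\bar E\to E$ vanishing on $\CC$. Conversely, the graph of any such map
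is transversal to its conjugate near $\CC$, and so defines an almost complex
structure equal to $J$ on $\CC$. For a section $X$ of $\bar E$ we have
$J(X+\sigma X)=-i(X+\sigma X)$ and $J\sigma X\equiv i\sigma X$, whence
\begin{equation}\label{e:J}
JX\equiv-iX-2i\,\sigma X.
\end{equation}
By Taylor's formula,
\begin{equation}\label{e:T}
\sigma\bar W\equiv z\alpha+\bar z\beta,\qquad
\sigma\bar Z\equiv z\gamma+\bar z\delta
\end{equation}
for unique fields $\alpha,\beta,\gamma,\delta$ of the form $aZ+cW$, with $a,c$
functions on the base.

\begin{dfn}
We call $(\alpha,\beta,\gamma,\delta)$ the {\em coefficients\/} of $J$. The
coefficients of any other structure equal to $J$ on $\CC$ are defined in the
same way.
\end{dfn}

The uniqueness in (\ref{e:T}) shows how they change with the chart:
\begin{equation}\label{e:ch}
z'\alpha'=\bar h\,z\alpha,\quad \bar z'\beta'=\bar h\,\bar z\beta,\quad
z'\gamma'=z\gamma/\bar g,\quad \bar z'\delta'=\bar z\delta/\bar g.
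\end{equation}

\subsection{Geometric meaning of the coefficients}

\begin{lem}\label{l:N}
At the points of $\CC$ we have $N_J(\bar Z,\bar W)=-4\beta$.
\end{lem}

\begin{proof}
The field $\sigma\bar Z$ vanishes on $\CC$ and the field $\bar W+\sigma\bar W$
is tangent to $\CC$, so their bracket vanishes on $\CC$. By (\ref{e:br}) and
(\ref{e:T}), on $\CC$ we therefore have
$$
[\bar Z+\sigma\bar Z,\,\bar W+\sigma\bar W]
=[\bar Z,\,\bar W+z\alpha+\bar z\beta]=\bar p\bar Z+\beta.
$$
The $(1,0)$-part of this vector is $\beta$. Now apply (\ref{e:N}).
\end{proof}

\begin{lem}\label{l:int}
On a neighborhood of $\CC$ there is a complex structure $J_1$ with
coefficients $(\alpha,0,0,0)$.
\end{lem}

\begin{proof}
Take $\langle\bar Z,\,\bar W+z\alpha\rangle$ as the $(0,1)$-bundle. By
(\ref{e:ch}) it does not depend on the chart. Writing $\alpha=aZ+cW$, we get
from (\ref{e:br}) the exact identity
$$
[\bar Z,\,\bar W+z\alpha]=(\bar p+zcq)\bar Z.
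$$
So this bundle is closed under the bracket.
\end{proof}

\begin{lem}\label{l:flow}
There is a diffeomorphism $\psi$ between neighborhoods of $\CC$, with the same
1-jet along $\CC$ as the identity, which carries every structure with
coefficients $(\tilde\alpha,\tilde\beta,0,0)$ to one with coefficients
$(\tilde\alpha,\tilde\beta,\gamma,\delta)$.
\end{lem}

\begin{proof}
By (\ref{e:ch}) the field
$$
Q=z\bar z\,\gamma+\tfrac12\bar z^2\delta
$$
does not depend on the chart. The real field $Y=Q+\bar Q$ vanishes to second
order on $\CC$. So its time-one flow $\psi$ is defined near $\CC$, and in local
coordinates $\psi(x)=x+Y(x)+O(|z|^3)$. Differentiating, we get
$\psi_*X\equiv X+[X,Y]$ for every field $X$. A field tangent to $\CC$
preserves $\mu^2$, and for such a field $\psi_*X\equiv X$. Thus
$$
\psi_*(\bar W+z\tilde\alpha+\bar z\tilde\beta)\equiv
\bar W+(z\tilde\alpha+\bar z\tilde\beta),\qquad
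\psi_*\bar Z\equiv(\bar Z+z\bar\gamma)+(z\gamma+\bar z\delta),
$$
where the right-hand sides are split according to $\bar E\oplus E$. Modulo
$\mu^2$ these fields lie in the graph of the map $\hat\sigma$ of the
transported structure. Both $\hat\sigma$ and $z\bar\gamma$ vanish on $\CC$, so
$\hat\sigma(z\bar\gamma)\equiv0$. Hence
$\hat\sigma\bar W\equiv z\tilde\alpha+\bar z\tilde\beta$ and
$\hat\sigma\bar Z\equiv z\gamma+\bar z\delta$.
\end{proof}

\subsection{The normal form}

\begin{theorem}\label{t:main}
Let $\CC\subset(M^4,J)$ be any PH-curve, $V$ any $J$-invariant complement to
$T\CC$, and $r$ the radial field of a tubular neighborhood whose fibers are
tangent to $V$. Then on a neighborhood of $\CC$ there is a complex structure
$J_0$ such that
\begin{equation}\label{e:main}
J=J_0+\tfrac12J_0N_J(r,\cdot)\mod\mu^2.
\end{equation}
\end{theorem}

\begin{proof}
Put $J_0=\psi_*J_1$. By Lemmas~\ref{l:int} and~\ref{l:flow} this is a complex
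structure with coefficients $(\alpha,0,\gamma,\delta)$. Formula (\ref{e:J}),
applied to $J$ and to $J_0$, gives
$$
(J-J_0)\bar W\equiv-2i\bar z\beta,\qquad (J-J_0)\bar Z\equiv0.
$$
Since $r=zZ+\bar z\bar Z$, Lemma~\ref{l:N} and the second identity in
(\ref{e:N}) give
$$
N_J(r,\bar W)\equiv-4\bar z\beta,\qquad N_J(r,\bar Z)\equiv0.
$$
As $J_0\beta=i\beta$ on $\CC$, the two sides of (\ref{e:main}) agree on
$\bar W$ and $\bar Z$. They are real tensors, so they agree on $W$ and $Z$ too.
\end{proof}

\begin{rk}
Theorem~13 of \cite{K2} is the case when $\Pi^2={\rm Im}\,N_J$ is transversal
to $\CC$, $V=\Pi^2|_\CC$, and the fibers are the PH-disks chosen there. In
Theorem~\ref{t:main} the tensor $N_J$ may have zeros, its image may be tangent
to $\CC$, and the normal bundle may be nontrivial.
\end{rk}

\section{Consequences of the construction}

\subsection{Linear structures on a line bundle}

Let $V\to\CC$ be a smooth complex line bundle over a Riemann surface. An
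almost complex structure $J$ on its total space is a {\it linear bundle
structure\/} (\cite{K2}, \cite{K3}) if it is multiplication by $i$ on the
fibers and the horizontal lift of some real-linear connection is a complex
linear map. For such $J$ there is no remainder, and we recover Theorem~10 of
\cite{K2}.

\begin{theorem}
A linear bundle structure satisfies $J=J_0+\frac12J_0N_J(r,\cdot)$ on all of
$V$, for a complex structure $J_0$ in which $V$ is a holomorphic line bundle.
\end{theorem}

\begin{proof}
The $(0,1)$-bundle of $J$ is spanned by $\bar Z$ and the lift of $\p_{\bar w}$
by the real-linear connection. Hence it is spanned by $\bar Z$ and
$X=\bar W+(az+b\bar z)Z$, where $a,b$ are functions on the base. Let $J_0$ be
the structure of Lemma~\ref{l:int}. Its $(0,1)$-bundle
$\langle\bar Z,\bar W+azZ\rangle$ is transversal to its conjugate on all of
$V$. We have $JZ=J_0Z=iZ$ and $[\bar Z,X]=\bar p\bar Z+bZ$ everywhere. So by
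(\ref{e:N})
$$
(J-J_0)X=-2ib\bar zZ=\tfrac12J_0N_J(r,X),\qquad
(J-J_0)\bar Z=0=N_J(r,\bar Z),
$$
which proves the formula. If $u$ is a local solution of $u_{\bar w}=a+\bar q$
on the base, then $(w,e^{-u}z)$ are $J_0$-holomorphic coordinates, linear on
the fibers.
\end{proof}

\subsection{Equivalence of 1-jets}

\begin{prop}\label{p:eq}
Let $J$ and $\tilde J$ agree at the points of a PH-curve $\CC$. A
diffeomorphism $\psi$ with the 1-jet of the identity along $\CC$ and with
$\psi_*J\equiv\tilde J$ exists if and only if $N_J=N_{\tilde J}$ on $\CC$ and
$\alpha=\tilde\alpha$.
\end{prop}

\begin{proof}
By (\ref{e:N}) and Lemma~\ref{l:N}, the Nijenhuis tensors agree on $\CC$
exactly when $\beta=\tilde\beta$. Suppose that
$(\alpha,\beta)=(\tilde\alpha,\tilde\beta)$. By (\ref{e:ch}) there is a
structure with coefficients $(\alpha,\beta,0,0)$, and by Lemma~\ref{l:flow}
both 1-jets are equivalent to its 1-jet. Conversely, a map
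$\psi(x)=x+O(|z|^2)$ preserves modulo $\mu^2$ every field tangent to $\CC$.
In particular it preserves $\bar W+\sigma\bar W$, and with it $\alpha$ and
$\beta$.
\end{proof}

Theorem~11 of \cite{K2} asserts, in particular for $\CC=\C$, that the values
of $J$ and $N_J$ on $\CC$ already determine the 1-jet up to a diffeomorphism
preserving $\CC$. The version in \cite{K3}, \S4, has an extra hypothesis on
normal bundles. The following example shows that some extra hypothesis is
necessary, whatever the 1-jet of the diffeomorphism.

\begin{ex}
For a function $a(w)$ let $J^a$ be the structure on $\C^2$ whose
$(0,1)$-bundle is spanned by $\p_{\bar z}$ and
$X_a=\p_{\bar w}+(az+\bar z)\p_z$. Along $\CC=\{z=0\}$ all these structures
coincide and have the same Nijenhuis tensor, since $\beta=\p_z$.

Suppose that $\psi$ preserves $\CC$ and $\psi_*J^0\equiv J^{iw}$. Then $d\psi$
is complex linear along $\CC$. So $\psi|_\CC$ is a holomorphic function
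$f(w)$, and $z\circ\psi\equiv g(w)z$ with $g$ smooth and nowhere zero. The
pull-back of the $(1,0)$-form $dz-(iwz+\bar z)d\bar w$ of $J^{iw}$ must
annihilate $X_0$ modulo $\mu^2$, which means
$$
g_{\bar w}z+g\bar z=(ifgz+\bar g\bar z)\overline{f'}.
$$
The terms with $\bar z$ give $\overline{f'}=g/\bar g$. Hence $|f'|=1$, so $f'$
and $\arg g$ are constant. The terms with $z$ now give
$(\log|g|)_{\bar w}=if\overline{f'}$, and therefore $(\log|g|)_{w\bar w}=i$.
This is impossible for a real function.
\end{ex}

\begin{thebibliography}{MS}

\bibitem[G]{G} M.~Gromov, {\it Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem[IS]{IS} S.~Ivashkovich, V.~Shevchishin, {\it Complex curves in
almost-complex manifolds and meromorphic hulls}, arXiv:math/9912046.

\bibitem[Ko]{Ko} K.~Kodaira, {\it Complex manifolds and deformation of complex
structures}, Springer (1986).

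\bibitem[K1]{K1} B.\,S.~Kruglikov, {\it Nijenhuis tensors and obstructions for
pseudoholomorphic mapping constructions}, arXiv:dg-ga/9611004.

\bibitem[K2]{K2} B.\,S.~Kruglikov, {\it Nijenhuis tensors in pseudoholomorphic
curves neighborhoods}, arXiv:math/0105130.

\bibitem[K3]{K3} B.\,S.~Kruglikov, {\it Tangent and normal bundles in almost
complex geometry}, Diff. Geom. Appl. {\bf 25} (2007); arXiv:math/0304165.

\bibitem[MS]{MS} D.~McDuff, D.~Salamon, {\it $J$-holomorphic curves and quantum
cohomology}, AMS University Lecture Series {\bf 6} (1994).

\bibitem[NN]{NN} A.~Newlander, L.~Nirenberg, {\it Complex analytic coordinates
in almost complex manifolds}, Ann. of Math. {\bf 65} (1957), 391--404.

\bibitem[NW]{NW} A.~Nijenhuis, W.~Woolf, {\it Some integration problems in
almost-complex and complex manifolds}, Ann. of Math. {\bf 77} (1963), 424--489.

\bibitem[R]{R} J.-P.~Rosay, {\it Pluri-polarity in almost complex structures},
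arXiv:0902.4452.

\end{thebibliography}

\end{document}
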